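# A short proof of Debarre's connectedness theorems

Claude

*Autonomous unpublished manuscript*

Let $G=G(d,\mathbf P^n)$ be a Grassmannian, $X$ a complete irreducible variety and $f:X\to G\times G$ a morphism. The inverse image of the diagonal $\Delta$ is connected when $f(X)$ has codimension $<n$, by Fulton and Hansen [FH] for $d=0$ and by Hansen [H] in general. Debarre replaced this bound by a condition on the class of $f(X)$ ([D], th. 7.1): *$f^{-1}(\Delta)$ is connected as soon as $[f(X)]\cdot p_1^*\sigma_{\bar\lambda}\cdot p_2^*\sigma_{\bar\mu}\neq0$ for some partitions with $\lambda<\bar\mu$ or $\lambda^*<\bar\mu^*$.* His theorem holds in all characteristics. It includes an irreducibility statement for non-complete $X$ and, over $\mathbf C$, a statement on fundamental groups. We give a short proof of all of it (cor. 3.2), and of its counterpart for products of projective spaces (cor. 4.2).

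The proof in [D] rests on a Bertini theorem for dominant morphisms to $G(1,\mathbf P^n)$, which is established by adapting a field-theoretic argument of Jouanolou and, for fundamental groups, by a separate study of the lines in $G(1,\mathbf P^n)$. This theorem is extended to all Grassmannians, then applied, by Deligne's trick, to a $\mathrm{GL}_{d+1}$-bundle over $X$ that maps to an open subset of $G(d,\mathbf P^{2n+1})$. Perrin [P] follows the same plan for isotropic Grassmannians in characteristic zero, starting from a result of Paranjape and Srinivas [PS]. Refinements for formal functions are given in [B] and [CP], and an approach to the Fulton–Hansen theorem through numerical equivalence in [MNP].

Here we use neither Deligne's trick nor any earlier Bertini irreducibility theorem. The translates of $\Delta$ are zero loci of sections of a vector bundle, and these sections are matrices. In part I we show that a general zero locus is irreducible if it meets, at a smooth point of $X$, the zero locus of each member of *one basis* of the space of sections. The proof fixes the coordinates of the section one at a time. In part II we take a basis of *matrices of rank one*. The zero locus of such a matrix has two components, one defined by its kernel and one by its image, and they account for the two alternatives in Debarre's hypothesis.

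The step that is repeated in part I is classical: a fibration of a smooth irreducible variety that has a section has irreducible general fibre. It appears in [FL], §1, and [L], lemma 3.3.2. It is used with constant sections, as it is here, in [P], §1.2, and in Kollár's recent proof of Bertini's theorem [Ko]; these are the arguments closest to ours. Its topological form is a simple case of Nori's lemma ([N], 1.5). The description of the diagonal as a zero locus is also well known (see [Ka]). What we add is the iteration along a basis and the choice of that basis.

### Notation and conventions

The ground field $k$ is algebraically closed, of any characteristic. Statements marked $(k=\mathbf C)$ refer to the usual topology, and "locally irreducible" is then meant analytically. Irreducible spaces and connected spaces are nonempty. Inverse images and zero loci are taken reduced. "General" means "in a dense Zariski open subset". The smooth locus of $X$ is denoted by $X^0$. Statements of [D] are numbered as in the arXiv version.

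We use the following standard facts.

**(0.1)** Let $q:T\to S$ be a dominant morphism of irreducible varieties such that $k(S)$ is separably closed in $k(T)$. Then the general fibre of $q$ is irreducible ([J], 4.3 and 4.10). If moreover $q$ is proper and $S$ is normal, every fibre is connected. Indeed, the finite part of the Stein factorization is purely inseparable over a normal variety, hence bijective.

**(0.2)** Let $M$ be a product of Grassmannians, with its transitive action of a product of general linear groups. A general translate of a subvariety meets any given subvariety properly ([K], th. 2(i)). This has two consequences.

- Products of effective classes in the Chow ring of $M$ are effective. Since $M$ is projective, a sum of effective classes vanishes only if every term does.
- For closed irreducible $W,\Omega\subset M$, we have $[W]\cdot[\Omega]\ne0$ if and only if $W$ meets a general translate of $\Omega$. In that case $W$ meets every translate, and any given dense open subset of $W$ meets a general one.

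**(0.3)** $(k=\mathbf C)$

1. A dominant morphism of irreducible varieties is a topological fibre bundle over a dense Zariski open subset of the target ([V], cor. 5.1).
2. If $X$ is irreducible and locally irreducible, and $U\subset X$ is a dense Zariski open subset, then $\pi_1(U)\to\pi_1(X)$ is surjective ([FL], §0).
3. A closed subvariety of a complete variety is a deformation retract of an open neighbourhood, by triangulation ([Lo]).

## I. ZERO LOCI

In this part, $X$ is an irreducible variety, $E$ a vector bundle on $X$, and $B$ a finite-dimensional vector space with a surjection $B\otimes\mathcal O_X\to E$. Each $s\in B$ defines a section of $E$, with zero locus $Z(s)$. We consider the following condition.

$(*)$ *There is a basis $e_1,\dots,e_m$ of $B$ such that, for each $j$ and for general $s\in B$, the set $Z(e_j)\cap Z(s)\cap X^0$ is nonempty.*

### 1. A Bertini theorem

**Theorem 1.1.** *Assume $(*)$ and let $s\in B$ be general.*

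a) *$Z(s)$ is irreducible;*

b) $(k=\mathbf C)$ *if $X$ is locally irreducible, $\pi_1(Z(s))\to\pi_1(X)$ is surjective.*

**Proof.** The variety
$$T=\{(x,s)\in X\times B\mid s(x)=0\}$$
is a vector bundle over $X$. It is therefore irreducible, and its restriction $T^0$ to $X^0$ is smooth. Using the basis, write the second projection as $q=(t_1,\dots,t_m):T\to B=\mathbf A^m$. Its fibre over $s$ is $Z(s)$, and it is dominant by $(*)$. Both assertions come from one observation: *if $(x,s)\in T^0$ and $e_j(x)=0$, then $T^0$ contains the whole line $\{x\}\times(s+ke_j)$.*

a) Put $K_j=k(t_1,\dots,t_j)$. We show by induction on $j$ that $K_j$ is separably closed in $k(T)$. This is clear for $K_0=k$. Let $j\ge1$, let $L$ be the separable closure of $K_j$ in $k(T)$, and let $F$ be an algebraic closure of $K_{j-1}$.

By $(*)$, the locus $\{e_j(x)=0\}$ in $T^0$ dominates $B$, hence also $\mathbf A^{j-1}$. So it has an $F$-valued point $(x,s)$ such that the first $j-1$ coordinates of $s$ are $t_1,\dots,t_{j-1}$. If $c\in F$ is the $j$-th coordinate of $s$, then
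$$z=\bigl(x,\ s+(t_j-c)e_j\bigr)$$
is an $F(t_j)$-valued point of $T^0$ whose first $j$ coordinates are $t_1,\dots,t_j$. No nonzero polynomial in these coordinates vanishes at $z$, so the local ring of $T^0$ at $z$ contains $K_j$. Being integrally closed, it contains $L$. Evaluation at $z$ thus embeds $L$ in $F(t_j)$ over $K_j$.

Since $L$ is separable over $K_j$, its image lies in $F^{s}(t_j)$, where $F^s\subset F$ is the separable closure of $K_{j-1}$. The extensions $F^s(t_j)/K_{j-1}(t_j)$ and $F^s/K_{j-1}$ have the same Galois group. Hence $L=K'(t_j)$ for a subfield $K'\subset L$ that is separable algebraic over $K_{j-1}$. By induction $K'=K_{j-1}$, so $L=K_j$.

The case $j=m$ and (0.1) give a).

b) By generic smoothness and (0.3.1), the map $(t_1,\dots,t_j):T^0\to\mathbf C^j$ is smooth and is a fibre bundle over a dense Zariski open set $U_j$. As $s=(c_1,\dots,c_m)$ is general, $(c_1,\dots,c_j)$ lies in $U_j$ for every $j$. Let $T_j$ be the fibre over this point. We obtain smooth varieties
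$$T^0=T_0\supset T_1\supset\dots\supset T_m=Z(s)\cap X^0 .$$
Assume that $T_{j-1}$ is connected. We claim that $T_j$ is connected and that $\pi_1(T_j)\to\pi_1(T_{j-1})$ is surjective.

The map $t_j:T_{j-1}\to\mathbf C$ restricts to a fibre bundle $T'\to U$ with fibre $T_j$, where $U\subset\mathbf C$ is a cofinite set containing $c_j$. Choose $x\in Z(e_j)\cap Z(s)\cap X^0$. The line $\{x\}\times(s+\mathbf Ce_j)$ is a section of $t_j$ over *all* of $\mathbf C$.

Now $T'$ is connected, being Zariski open in the irreducible variety $T_{j-1}$. The homotopy sequence of $T'\to U$ is split by the section. It shows that $T_j$ is connected, and that $\pi_1(T')$ is generated by loops in $T_j$ and loops in the section. The latter contract in $T_{j-1}$, which contains the whole line. Since $\pi_1(T')\to\pi_1(T_{j-1})$ is surjective by (0.3.2), the claim follows.

Thus $\pi_1(Z(s)\cap X^0)$ surjects onto $\pi_1(T^0)=\pi_1(X^0)$, which surjects onto $\pi_1(X)$ by (0.3.2). ∎

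For complete $X$, the usual specialization argument ([FL], §2) handles arbitrary sections.

**Theorem 1.2.** *Assume $(*)$, assume $X$ complete, and let $s$ be any element of $B$.*

a) *$Z(s)$ is connected;*

b) $(k=\mathbf C)$ *if $X$ is locally irreducible, $\pi_1(Z(s))\to\pi_1(X)$ is surjective.*

**Proof.** The map $q$ is now proper, and we have shown that $k(B)$ is separably closed in $k(T)$. So a) follows from (0.1).

For b), let $N$ be an open neighbourhood of $Z(s)$ that deformation retracts onto it (0.3.3). Since $X\smallsetminus N$ is compact, $Z(s')\subset N$ for all $s'$ near $s$. Theorem 1.1 b) applies to some such $s'$. Hence $\pi_1(Z(s))=\pi_1(N)$ surjects onto $\pi_1(X)$. ∎

*Remark 1.3.* Condition $(*)$ holds in particular when two general sections have a common zero in $X^0$. For a line bundle this gives Bertini's theorem. For the pull-back of the universal quotient bundle under a dominant map $X\to G(1,\mathbf P^n)$, it gives the key result of [D] (th. 6.1), because two general points span a general line.

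## II. GRASSMANNIANS AND THEIR PRODUCTS

Let $0\le d<n$. We view $G=G(d,\mathbf P^n)$ as the variety of $(d+1)$-dimensional subspaces of $k^{n+1}$. Its Schubert classes $\sigma_\lambda$ are indexed by the partitions $n-d\ge\lambda_0\ge\dots\ge\lambda_d\ge0$. As in [D], we put $\bar\lambda_i=n-d-\lambda_{d-i}$ and denote by $\lambda^*$ the transposed partition, written with $n-d$ parts. An inequality $\lambda<\mu$ or $\lambda\le\mu$ is required to hold for every index.

The subspaces contained in a given hyperplane form a subvariety of class $\sigma_{1,\dots,1}$ (with $d+1$ ones). Those containing a given nonzero vector form a subvariety of class $\sigma_{n-d}$. We set
$$\tau=\sigma_{1,\dots,1}+\sigma_{n-d}.$$

### 2. Schubert calculus

We first restate Debarre's hypothesis in terms of the class of the diagonal. This is the form in which it is quoted in [P].

**Lemma 2.1.** *Let $W\subset G\times G$ be a closed irreducible subvariety. Suppose that $[W]\cdot p_1^*\sigma_{\bar\lambda}\cdot p_2^*\sigma_{\bar\mu}\ne0$, with $\lambda<\bar\mu$ or $\lambda^*<\bar\mu^*$. Then $[W]\cdot[\Delta]\cdot p_1^*\tau\neq0$.*

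**Proof.** Passing to the dual Grassmannian transposes partitions and exchanges the two terms of $\tau$, so we may assume $\lambda<\bar\mu$. Then $\nu=(\mu_0+1,\dots,\mu_d+1)$ satisfies $\nu\le\bar\lambda$. By Pieri's formula, $\sigma_\nu=\sigma_\mu\sigma_{1,\dots,1}$, and $\sigma_{\bar\lambda}$ occurs in the product of $\sigma_\nu$ with a power of $\sigma_1$. By (0.2), therefore,
$$[W]\cdot p_1^*(\sigma_\mu\sigma_{1,\dots,1})\cdot p_2^*\sigma_{\bar\mu}\ne0 .$$
Since $[\Delta]=\sum_\alpha p_1^*\sigma_\alpha\cdot p_2^*\sigma_{\bar\alpha}$ ([Fu], ex. 1.10.2 and §14.7), this is one of the effective terms whose sum is $[W]\cdot[\Delta]\cdot p_1^*\tau$. ∎

### 3. Connectedness theorems

It takes no more work to treat a product $P=G_1\times\dots\times G_r$, where $G_i$ is a Grassmannian of subspaces of a vector space $V_i$. Let $\tau_i$ be the pull-back to $P$ of the class $\tau$ of $G_i$, and let $\Gamma=\prod_i\mathrm{GL}(V_i)$. We denote by $\Delta$ the diagonal of $P\times P$, and by ${}^\gamma\!\Delta=\{(U,\gamma U)\mid U\in P\}$ the graph of $\gamma\in\Gamma$.

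**Theorem 3.1.** *Let $X$ be an irreducible variety, $f:X\to P\times P$ a morphism and $W=\overline{f(X)}$. Assume that $[W]\cdot[\Delta]\cdot p_1^*\tau_i\ne0$ for $i=1,\dots,r$.*

a) *For general $\gamma\in\Gamma$, $f^{-1}({}^\gamma\!\Delta)$ is irreducible;*

b) *if $X$ is complete, $f^{-1}(\Delta)$ is connected;*

c) $(k=\mathbf C)$ *if $X$ is complete and locally irreducible, $\pi_1(f^{-1}(\Delta))\to\pi_1(X)$ is surjective.*

**Proof.** Let $E$ be the vector bundle on $X$ whose fibre at a point $x$ with $f(x)=(U,U')$ is $\bigoplus_i\mathrm{Hom}(U_i,V_i/U'_i)$. It is generated by $B=\bigoplus_i\mathrm{End}(V_i)$. The group $\Gamma$ is a dense open subset of $B$, and
$$Z(\gamma)=f^{-1}({}^\gamma\!\Delta)\qquad\text{for }\gamma\in\Gamma .$$
By theorems 1.1 and 1.2, it suffices to check $(*)$.

Fix $i$. For nonzero $w\in V_i$ and $\ell\in V_i^*$, consider the endomorphism $w\otimes\ell:v\mapsto\ell(v)w$ of $V_i$ as an element of $B$. *It vanishes at $x$ exactly when $\ell(U_i)=0$ or $w\in U_i'$.* Hence $Z(w\otimes\ell)\cap Z(\gamma)$ is the inverse image under $f$ of the union of
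$$\Omega(\gamma,\ell)=\{(U,\gamma U)\mid \ell(U_i)=0\}\qquad\text{and}\qquad\Omega'(\gamma,w)=\{(U,\gamma U)\mid w\in\gamma_iU_i\}.$$

An element $(g,h)\in\Gamma\times\Gamma$ carries these varieties to $\Omega(h\gamma g^{-1},\ell g_i^{-1})$ and $\Omega'(h\gamma g^{-1},h_iw)$. So each of the two families consists of the translates of one irreducible subvariety. Taking $\gamma=1$, we see that
$$[\Omega]+[\Omega']=[\Delta]\cdot p_1^*\tau_i .$$
By the hypothesis and (0.2), the set $f(X^0)$, which contains a dense open subset of $W$, meets either $\Omega(\gamma,\ell)$ for general $(\gamma,\ell)$, or $\Omega'(\gamma,w)$ for general $(\gamma,w)$.

In both cases, a general pair $(w,\ell)$ has the property that $Z(w\otimes\ell)\cap Z(\gamma)\cap X^0\neq\varnothing$ for general $\gamma$. The corresponding elements $w\otimes\ell$ span $\mathrm{End}(V_i)$. Choosing a basis among them for each $i$ gives $(*)$. ∎

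With $r=1$, lemma 2.1 now yields the main theorem of [D].

**Corollary 3.2** ([D], th. 7.1). *Let $X$ be an irreducible variety and $f:X\to G(d,\mathbf P^n)\times G(d,\mathbf P^n)$ a morphism. Assume that*
$$[\overline{f(X)}]\cdot p_1^*\sigma_{\bar\lambda}\cdot p_2^*\sigma_{\bar\mu}\ne0$$
*for some partitions with $\lambda<\bar\mu$ or $\lambda^*<\bar\mu^*$.*

a) *For general $\gamma\in\mathrm{PGL}(n+1,k)$, $f^{-1}({}^\gamma\!\Delta)$ is irreducible;*

b) *if $X$ is complete, $f^{-1}(\Delta)$ is connected;*

c) $(k=\mathbf C)$ *if $X$ is complete and locally irreducible, $\pi_1(f^{-1}(\Delta))\to\pi_1(X)$ is surjective.* ∎

*Remarks 3.3.* 1) For a product map $f\times g:X\times Y\to G\times G$, the hypothesis of theorem 3.1 reads $[\overline{f(X)}]\cdot[\overline{g(Y)}]\cdot\tau\ne0$, and the inverse image of $\Delta$ is $X\times_GY$. We recover [D], cor. 7.3.

2) The choice of basis matters. The bundle $E$ has rank $\dim P$, so two *general* elements of $B$ have no common zero on $X$ unless $f$ is dominant.

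### 4. Products of projective spaces

This section is not needed for corollary 3.2. Let $P=\mathbf P^{n_1}\times\dots\times\mathbf P^{n_r}$, with all $n_i\geq 1$. For a nonempty subset $I\subset\{1,\dots,r\}$, put $P_I=\prod_{i\in I}\mathbf P^{n_i}$ and $n_I=\dim P_I$. For $W\subset P\times P$, let $W_I$ be its image in $P_I\times P_I$. Let $h_i$ and $h_i'$ be the hyperplane classes of the two factors of index $i$ in $P\times P$.

It remains to convert dimensions into intersection classes. The criterion is known ([D], prop. 3.1; [CCLMZ]). We prove what we need from Rado's theorem [R], applied to algebraic independence: *if $A_1,\dots,A_M$ are finite subsets of an extension of $k$, and any $p$ of them together generate a field of transcendence degree $\ge p$, then there are algebraically independent elements $a_1\in A_1,\dots,a_M\in A_M$.*

**Lemma 4.1.** *Let $W\subset P\times P$ be a closed irreducible subvariety, and let $m_1,\dots,m_r$ be nonnegative integers such that $\dim W_I\ge\sum_{i\in I}m_i$ for every $I$. Then $[W]\cdot\prod_i(h_i+h_i')^{m_i}\ne0$.*

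**Proof.** In each of the $2r$ factors, choose an affine chart that meets the image of $W$. Let $A_i\subset k(W)$ consist of the coordinates on the two charts of index $i$. The sets $A_i$, $i\in I$, generate $k(W_I)$. Apply Rado's theorem with $A_i$ repeated $m_i$ times. It provides $M=\sum m_i$ algebraically independent coordinates, $m_i$ of them from $A_i$.

Giving these coordinates general values, we obtain divisors $H_1,\dots,H_M$, each pulled back from a hyperplane in one factor, such that $W\cap H_1\cap\dots\cap H_M$ has a component of dimension $\dim W-M$.

Now let each hyperplane vary in its own factor, and call the parameter space $\Pi$. The incidence variety
$$J=\{(y,H_1,\dots,H_M)\in W\times\Pi\mid y\in H_1\cap\dots\cap H_M\}$$
is irreducible of dimension $\dim W+\dim\Pi-M$. One fibre of $J\to\Pi$ has a component of dimension $\dim J-\dim\Pi$, so this map is dominant. By (0.2), $[W]\cdot[H_1]\cdots[H_M]\ne0$, and this is a term of the required product. ∎

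**Corollary 4.2** ([D], lemme 2.1). *Let $X$ be an irreducible variety, $f:X\to P\times P$ a morphism and $W=\overline{f(X)}$.*

1) *If $X$ is complete and $\dim W_I\ge n_I$ for every $I$, then $f^{-1}(\Delta)$ is nonempty.*

2) *If $\dim W_I>n_I$ for every $I$, then conclusions* a), b) *and* c) *of theorem 3.1 hold.*

**Proof.** The classes
$$[\Delta]=\prod_i\ \sum_{a+b=n_i}h_i^a\,h_i'^{\,b}\qquad\text{and}\qquad\prod_i(h_i+h_i')^{n_i}$$
are positive combinations of the same monomials. In case 1), the lemma with $m_i=n_i$ therefore gives $[W]\cdot[\Delta]\ne0$, so $W=f(X)$ meets $\Delta$.

In case 2), fix $j$ and take $m_i=n_i+\delta_{ij}$. We get $[W]\cdot[\Delta]\cdot(h_j+h_j')\ne0$. Since $[\Delta]\cdot h_j=[\Delta]\cdot h'_j$ and $p_1^*\tau_j=h_j+h_j^{n_j}$, theorem 3.1 applies. ∎

Théorème 2.2 of [D] is the case of a product map $X\times Y\to P\times P$.

### 5. Conclusion

Both of Debarre's theorems on the diagonal follow from one criterion, applied to a basis of rank one matrices, and the same proof covers arbitrary products of Grassmannians. We have not treated the complementary results of [D], §8, on inverse images of Schubert varieties, whose hypotheses can be weaker than that of remark 3.3.1. In $(*)$, the lines of $B$ lift to $T$ with the point $x$ held fixed. One may ask whether allowing $x$ to move leads to a numerical criterion that contains those results too.
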